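# Parameterized Complexities of Black and Black-White Pebbling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resolve whether the pebble game on directed acyclic graphs is fixed-parameter tractable in the number $K$ of pebbles. We show that the black and the black-white game are both co-W[2]-hard, already on graphs with in-degree two and a single sink. Hence neither is fixed-parameter tractable unless FPT = W[2]. Assuming the Exponential Time Hypothesis, neither can be solved in time $f(K)N^{o(\sqrt K)}$ on graphs with $N$ vertices. The earlier hardness proofs for these games use a number of pebbles that grows with the input, and the one for the black-white game also uses unbounded in-degree.

A single reduction handles both games. It also gives the same lower bounds for the variable space of resolution refutations of Horn 3-CNF formulas.

## 1 Introduction

This paper is about deciding whether a directed acyclic graph (DAG) can be pebbled with $K$ pebbles, where $K$ is the parameter. On a graph with $N$ vertices, a search through all configurations takes time $N^{O(K)}$. We show that, under standard assumptions, the exponent has to grow with $K$. This holds with and without white pebbles.

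**Black pebbling.** In the **Black Pebbling** problem, we are given a DAG with one sink and an integer $K$, and ask whether we can bring a pebble to the sink while never having more than $K$ pebbles on the graph. There are two kinds of moves.

- We may place a pebble on a vertex when all its predecessors carry a pebble.
- We may remove a pebble at any time.

The game models evaluating a straight-line program with $K$ registers when values may be recomputed. It is also a standard tool in the study of time-space trade-offs and in proof complexity; see the survey by Nordström [14].

Sethi [16] showed that the problem is NP-complete when each vertex may be pebbled only once. Gilbert, Lengauer and Tarjan [12] showed that the unrestricted problem is PSPACE-complete for in-degree two. It remains PSPACE-hard to approximate the number of pebbles within an additive constant [4], and even within an additive term $N^{1/3-\varepsilon}$ [7]. Recently, Fomin, Koryabkin and Sheludko [11] showed that a weighted version with a bounded number of recomputations is strongly NP-hard at treewidth two.

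In all these reductions the memory bound grows with the input, so they do not exclude a running time of $f(K)N^{O(1)}$. There are graphs on which every pebbling with $K$ pebbles takes $N^{\Omega(K)}$ moves [1, 7], but this only bounds the time needed to write a pebbling down. The W[1]-hardness of the red-blue pebble game [8] concerns a different parameter, the number of memory transfers. To our knowledge, it was open whether Black Pebbling is fixed-parameter tractable in $K$.

**Theorem 1.** *Black Pebbling is co-W[2]-hard parameterized by $K$, even for DAGs of in-degree at most two. Assuming the Exponential Time Hypothesis (ETH), it cannot be solved on such DAGs in time $f(K)N^{o(\sqrt K)}$ for any computable function $f$.*

**Black-white pebbling.** Cook and Sethi [6] added white pebbles, which model guessed values. A white pebble may be placed anywhere, but may only be removed when all predecessors carry a pebble. Hertel and Pitassi [13] proved that the resulting **Black-White Pebbling** problem is PSPACE-complete, using graphs of unbounded in-degree. Demaine and Liu [7] single out the question of whether any hardness result can be obtained for constant in-degree. We give such a result.

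**Theorem 2.** *Both statements of Theorem 1 also hold for Black-White Pebbling on DAGs of in-degree at most two.*

In particular, this problem has no polynomial-time algorithm unless FPT = W[2]. Our reduction takes time exponential in the parameter, so it does not give NP- or PSPACE-hardness. Table 1 compares the results.

| Problem | $K$ unbounded | $K$ as parameter | Sources |
|---|---|---|---|
| Black, in-degree 2 | PSPACE-complete | co-W[2]-hard | [12], Section 5 |
| Black-white, any in-degree | PSPACE-complete | co-W[2]-hard | [13], Section 5 |
| Black-white, in-degree 2 | asked in [7] | co-W[2]-hard | Section 5 |

*Table 1. The complexity of deciding whether $K$ pebbles suffice.*

**Variable space.** The *variable space* of a resolution refutation is the largest number of distinct variables that it keeps in memory at one time. In Section 6, we combine our reduction with an argument of Ben-Sasson [2] to obtain the following.

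**Theorem 3.** *Both statements of Theorem 1 also hold for deciding whether a Horn 3-CNF formula of size $N$ has a resolution refutation of variable space at most $K$.*

**Outline of the reduction.** We reduce from the complement of Dominating Set. The DAG has $k$ nested loops, which force the player to go through all choices of $k$ vertices of the input graph. Each chosen vertex is stored in the position of a pebble. In the innermost step, the player stays within the budget only if some vertex is not dominated by the current choice.

Nested loops under a tight pebble budget go back to [12], where each loop ranges over two truth values. Our loops must range over $n$ values with a number of pebbles that does not depend on $n$. Storing one of $n$ values in a token, and letting a timer gadget decide when it is used, is a familiar device in parameterized reductions; see Bodlaender, Groenland and Swennenhuis [3], who keep their timers moving forward by bounding the number of moves. In the pebble game there is no such bound, and the player may leave pebbles behind in order to return to an earlier state. Our main technical step is a clock that cannot be rewound in this way, even with white pebbles (Section 4).

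## 2 Preliminaries

We write $[a,b]$ for the set of integers from $a$ to $b$, and $(a,b)$ for $[a+1,b-1]$. All times are integers, and all intervals are sets of consecutive integers.

### 2.1 Parameterized complexity

We refer to [9] for fpt-reductions and the classes FPT and W[2]. A problem is *co-W[2]-hard* if its complement is W[2]-hard. Our reduction starts from the following problem.

> **Dominating Set**
> **Given:** A graph $F$ with vertex set $[1,n]$; an integer $k\in[1,n]$.
> **Parameter:** $k$.
> **Question:** Is there a set of $k$ vertices that intersects the closed neighborhood $N[j]$ of every vertex $j$?

**Theorem 4** (Downey and Fellows [9]; Chen et al. [5]). *Dominating Set is W[2]-complete. Assuming ETH, it cannot be solved in time $f(k)n^{o(k)}$ for any computable function $f$.*

### 2.2 Pebblings and traces

Let $G$ be a DAG with one sink. A *black-white pebbling* of $G$ starts and ends with no pebbles on $G$, and has a pebble on the sink at some time. Each step is one of the following moves.

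1. Place a black pebble on an empty vertex whose predecessors all carry pebbles.
2. Remove a black pebble.
3. Place a white pebble on an empty vertex.
4. Remove a white pebble from a vertex whose predecessors all carry pebbles.

A *black pebbling* uses only the first two moves. The *cost* of a pebbling is the largest number of pebbles on $G$ at one time. Some authors also allow a black pebble to slide along an arc. In the black game this saves exactly one pebble [10], so Theorem 1 holds for that version too.

Our lower bound only uses the following relaxation.

**Definition 5.** Let $P_0,\dots,P_e\subseteq V(G)$, and say that $v$ *carries a pebble* at time $\tau$ if $v\in P_\tau$. A *stay* of $v$ is a maximal interval of times at which $v$ carries a pebble. The sequence is a *trace* if $P_0=P_e=\emptyset$, the sink has a stay, and every stay of every vertex $v$ contains a time at which all predecessors of $v$ carry pebbles. Its *cost* is $\max_\tau |P_\tau|$.

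A black-white pebbling gives a trace of the same cost. For a black pebble the required time is the first time of the stay, and for a white pebble it is the last.

## 3 Toll Graphs

In this section, we introduce a model in which the in-degree is free and the available space can be restricted at chosen moments. We then translate it to DAGs of in-degree two. Gadgets that temporarily claim a prescribed number of pebbles appear in [12], and the word *toll* is borrowed from [4].

### 3.1 Trees that need a prescribed number of pebbles

Let $\Gamma_3$ consist of a root with two sources as predecessors. To obtain $\Gamma_{h+1}$, take three disjoint copies of $\Gamma_h$ with roots $r_1,r_2,r_3$. Add a vertex $r'$ with predecessors $r_1,r_2$, and a root $r$ with predecessors $r',r_3$. The tree $\Gamma_h$ has at most $3^h$ vertices. The lower bound below is the three-branch argument of Parsons [15].

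**Lemma 6.** *Let $h\ge3$.*

*(a) The root of $\Gamma_h$ can be pebbled with $h$ black pebbles.*

*(b) Consider a trace of a DAG that contains $\Gamma_h$. Every stay of the root of $\Gamma_h$ is contained in an interval throughout which $\Gamma_h$ carries a pebble, and at some time of which $\Gamma_h$ carries at least $h$ pebbles.*

*Proof.* Both statements are clear for $h=3$, and we use induction. For (a), pebble $r_1,r_2,r',r_3,r$ in this order. At most one other pebble is needed while a copy of $\Gamma_h$ is being pebbled.

For (b), start with a stay of $r$. Choose stays of $r'$ and $r_3$ that intersect it, and stays of $r_1$ and $r_2$ that intersect the stay of $r'$. By induction, we get an interval $J_m$ and a time $\tau_m\in J_m$ for the $m$th copy. Let $\tau_m$ be the median of the three times.

The stays of $r$ and $r'$, together with the intervals of the two other copies, form an interval. It contains the two other times, and hence $\tau_m$. So at time $\tau_m$ there is a pebble on $\Gamma_{h+1}$ outside the $m$th copy, in addition to the $h$ pebbles inside it. The union of $J_1,J_2,J_3$ and the stays of $r,r'$ is the required interval. ∎

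### 3.2 Programs and schedules

A *toll graph* is a DAG $H$ with one sink and the following extra data. Every source $s$, called a *toll*, has a nonnegative integer *capacity* $\operatorname{cap}(s)$. Every other vertex has an ordered *list* of its predecessors.

We use one notion for upper bounds and another for lower bounds. A *program* starts with no vertex *held* and performs the following operations.

- *Pay* a toll $s$. This requires that at most $\operatorname{cap}(s)$ vertices are held. Afterwards, $s$ is held and *complete*.
- Let a vertex $v$ *read* the next vertex in its list, which must be held and complete. The vertex $v$ becomes held with its first read and complete with its last read.
- *Drop* a held vertex. If it is needed again, it starts from scratch.

A program must complete the sink. Its *width* is the largest number of vertices held at one time.

A *schedule* assigns to each vertex a set of disjoint nonempty intervals within some range $(0,e)$, called its *visits*. A vertex is *active* at the times in its visits. A toll $s$ is *paid* at time $\tau$ if it is active at $\tau$ and at most $\operatorname{cap}(s)$ other vertices are. We require the following.

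- The sink has a visit.
- Every visit of a vertex intersects a visit of each of its predecessors.
- Every visit of a toll contains a time at which the toll is paid.

The *width* of a schedule is the largest number of vertices active at one time. Note that reversing time turns a schedule into a schedule.

Let $K$ exceed every capacity by at least 3. We build a DAG $G(H,K)$ by replacing each vertex $v$ of $H$ by a gadget $G_v$ with one *output* vertex.

- For a toll $s$, the gadget is $\Gamma_{K-\operatorname{cap}(s)}$, and its root is the output.
- For a vertex $v$ with list $u_1,\dots,u_d$, the gadget is a path $v^1\to\dots\to v^d$ with output $v^d$. We add an arc from the output of $G_{u_i}$ to $v^i$ for each $i$.

This DAG has one sink and in-degree at most two.

**Lemma 7.** *If $H$ has a program of width at most $K-1$, then $G(H,K)$ has a black pebbling of cost at most $K$. If $G(H,K)$ has a trace of cost at most $K$, then $H$ has a schedule of width at most $K$.*

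*Proof.* We simulate a program by keeping one pebble in the gadget of each held vertex. A read advances the pebble along the path, using one extra pebble. When we pay $s$, at least $K-\operatorname{cap}(s)$ pebbles are free, so Lemma 6(a) applies.

Now take a trace. Let the visits of $v$ be those maximal intervals throughout which $G_v$ carries a pebble that contain a stay of its output. The gadgets are disjoint, so the width is at most $K$, and the sink has a visit.

Consider a visit of a vertex $v$ with list $u_1,\dots,u_d$. It contains a stay of $v^d$. That stay intersects a stay of $v^{d-1}$, which by maximality also lies in the visit, and so on. The stay of $v^i$ found in this way intersects a stay of the output of $G_{u_i}$, and hence a visit of $u_i$.

Finally, by Lemma 6(b), each visit of a toll $s$ contains a time at which $G_s$ carries at least $K-\operatorname{cap}(s)$ pebbles. At that time, $s$ is paid. ∎

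The next observation is immediate from the definition of a schedule, and we use it often.

**Observation 8.** *Let $u$ be a predecessor of $v$, and let $I\subseteq(\alpha,\beta)$ be a visit of $v$. If $u$ is inactive at $\alpha$ and at $\beta$, then $u$ has a visit that intersects $I$ and is contained in $(\alpha,\beta)$.*

## 4 Clocks

In this section, we build a gadget that divides time into phases, such that certain reads can only happen in a prescribed phase. The gadget is a long sequence of wide layers. Its tolls leave too little room to keep an old layer while moving on.

Fix positive integers $K$ and $A$, and let $w=2A+1$. A *layer* consists of one toll and $w$ *clock vertices*. A *zone* is a sequence of $(2K+1)6^K$ layers.

A *clock* has a *base* $B\geq 0$ and *allowances* $c_0,\dots,c_T\in[0,A]$, where $T\ge1$ and $c_0=0$. It is the concatenation of zones $Z_0,\dots,Z_{2T+1}$, with the following lists and capacities.

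- The list of a clock vertex consists of the toll of its own layer, followed by all clock vertices of the previous layer, if there is one.
- The zones $Z_{2i}$ and $Z_{2i+1}$ form *stage* $i$. All tolls in stage $i$ have capacity $B+w+c_i$.

We write $Y_i$ for the set of clock vertices in the last layer of stage $i$. A vertex *reads* $Y_i$ if its list contains all of $Y_i$.

For the rest of this section, fix a toll graph that contains the clock, and a schedule of width at most $K$. A layer is *full* at a time if all its $w$ clock vertices are active. A *tick* of a zone is a time at which some toll of the zone is paid and some layer of the zone is full. A *restart* is a tick of $Z_0$.

### 4.1 Existence of ticks

**Lemma 9.** *Let $Z$ be a zone, and let $L$ be its last layer or a later layer. Suppose that a clock vertex of $L$ has a visit in $(\alpha,\beta)$. Suppose also that every layer from the first layer of $Z$ up to, but not including, $L$ has a clock vertex that is inactive at both $\alpha$ and $\beta$. Then $Z$ has a tick in $(\alpha,\beta)$.*

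*Proof.* Going back from $L$ with Observation 8, we find in every layer of $Z$ a clock vertex with a visit in $(\alpha,\beta)$. At most $2K$ vertices are active at $\alpha$ or $\beta$. Hence $Z$ contains a sequence $R$ of $6^K$ consecutive layers in which no vertex is active at $\alpha$ or $\beta$. By Observation 8, all visits chosen below lie in $(\alpha,\beta)$.

Suppose that $Z$ has no tick in $(\alpha,\beta)$. Let $d_1=1$ and $d_{j+1}=3d_j+3$. We prove the following by induction on $j$.

> Let $Q$ consist of $d_j$ consecutive layers of $R$, and let $I\subseteq(\alpha,\beta)$ be a visit of a clock vertex in the last layer of $Q$. Then there is an interval $J$ with $I\subseteq J\subseteq(\alpha,\beta)$ such that at every time in $J$ some vertex of $Q$ is active, and at some time in $J$ a toll of $Q$ is paid while at least $j$ vertices of $Q$ are active.

As $d_{K+1}\le6^K$, the case $j=K+1$ contradicts the bound on the width.

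For $j=1$, let $J$ be the union of $I$ and a visit of the toll of $Q$ that intersects $I$.

For the step from $j$ to $j+1$, divide $Q$, from its last layer to its first, into $L_1,Q_1,L_2,Q_2,L_3,Q_3$. Here each $L_m$ is one layer and each $Q_m$ has $d_j$ layers. We construct a *spine*: one visit of one clock vertex in each layer of $Q$, such that the visits for consecutive layers intersect. The spine starts with $I$ in $L_1$.

Suppose that the spine has reached $L_m$. Choose a visit of a clock vertex in the last layer of $Q_m$ that intersects the visit of the spine in $L_m$. The induction hypothesis for this visit gives an interval $J_m$ and a time $\tau_m\in J_m$. A toll of $Z$ is paid at $\tau_m$, but $\tau_m$ is not a tick, so no layer of $Q_m$ is full at $\tau_m$. We can therefore extend the spine through $Q_m$ using only vertices that are inactive at $\tau_m$. If $m<3$, we then extend it to any clock vertex of $L_{m+1}$.

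Let $J$ be the union of the spine and $J_1,J_2,J_3$, and let $\tau_m$ be the median of $\tau_1,\tau_2,\tau_3$. The spine and the two intervals other than $J_m$ together form an interval, which contains $\tau_m$. The vertices of the spine in $Q_m$ are inactive at $\tau_m$. Hence some vertex of $Q$ outside $Q_m$ is active at $\tau_m$, in addition to the $j$ vertices of $Q_m$. ∎

### 4.2 Phases

Suppose that the vertices of the toll graph are divided into *outer* and *inner* vertices, and that the whole clock is inner.

**Definition 10.** An interval $(\sigma,\omega)$ is a *session* if

1. at every time in $[\sigma,\omega]$, at least $B$ outer vertices are active,
2. $\sigma$ is the last restart before $\omega$, and
3. no inner vertex is active at $\omega$.

At a tick of stage $i$ in $[\sigma,\omega]$, at most $c_i$ inner vertices are active besides the paid toll and the full layer. In particular, each other layer has at most $A<w/2$ active clock vertices, so only one layer is full. Since $c_0=0$, all inner vertices that are active at $\sigma$ belong to $Z_0$.

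**Lemma 11.** *Let $(\sigma,\omega)$ be a session that contains a visit of a vertex of $Y_T$. There are times $\sigma=t_0<t_1<\dots<t_T<t_{T+1}=\omega$ with the following properties.*

*(a) For each $i\in[0,T]$, the time $t_i$ is a tick of $Z_{2i}$.*

*(b) At every time in $[t_0,t_T]$, some layer is full.*

*(c) If a vertex reads $Y_i$, then each of its visits in $(\sigma,\omega)$ intersects $(t_i,t_{i+1})$. Hence, if it reads $Y_i$ and $Y_j$ with $i<j$, then each such visit contains $[t_{i+1},t_j]$.*

*Proof.* We first note the following.

> $(\ast)$ Let $\tau\in[\sigma,\omega)$, and let $L$ be a layer outside $Z_0$. If a clock vertex of $L$ has a visit in $(\tau,\omega)$, then some layer before $L$ is full at $\tau$.

Indeed, no clock vertex is active at $\omega$. So if no layer before $L$ were full at $\tau$, Lemma 9 would give a restart in $(\tau,\omega)$.

No vertex of $Z_1,\dots,Z_{2T+1}$ is active at $\sigma$ or $\omega$. By Lemma 9, each of these zones has a tick in $(\sigma,\omega)$. We claim that these ticks come in order: if $\mu,\mu'\in(\sigma,\omega)$ are ticks of $Z_j$ and $Z_{j'}$ with $1\le j<j'$, then $\mu<\mu'$.

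Suppose that $\mu\ge\mu'$, and let $L$ be the layer that is full at $\mu$. The only full layer at $\mu'$ lies in $Z_{j'}$, so some clock vertex of $L$ is inactive at $\mu'$. Its visit that contains $\mu$ then lies in $(\mu',\omega)$. By $(\ast)$, a layer before $L$ is full at $\mu'$, a contradiction.

For $i\in[1,T]$, let $t_i$ be any tick of $Z_{2i}$ in the session. This gives (a).

For (b), let $\tau\in[t_0,t_T]$, and let $L$ be the layer that is full at $t_T$. If $L$ is not full at $\tau$, then one of its clock vertices has a visit in $(\tau,\omega)$, and $(\ast)$ applies.

For (c), let $I\subseteq(\sigma,\omega)$ be a visit of a vertex that reads $Y_i$. At most $A$ vertices of $Y_i$ are active at $t_i$, at most $A$ at $t_{i+1}$, and none at $\sigma$ or $\omega$. Since $w>2A$, some $u\in Y_i$ is inactive at all these times. By Observation 8, $u$ has a visit $I'$ that intersects $I$ and lies in one of $(\sigma,t_i)$, $(t_i,t_{i+1})$ and $(t_{i+1},\omega)$. We exclude the first and the last case.

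- Suppose that $I'\subseteq(\sigma,t_i)$, so $i\ge1$. No vertex of $Z_{2i+1}$ is active at $\sigma$, and none of its layers is full at $t_i$. By Lemma 9, $Z_{2i+1}$ has a tick in $(\sigma,t_i)$. This contradicts the order of the ticks.
- Suppose that $I'\subseteq(t_{i+1},\omega)$, so $i<T$. By $(\ast)$, a layer before that of $Y_i$ is full at $t_{i+1}$. But the only full layer at that time lies in $Z_{2i+2}$.

Hence $I'\subseteq(t_i,t_{i+1})$, and so $I$ intersects $(t_i,t_{i+1})$. ∎

## 5 co-W[2]-hardness of Black and Black-White Pebbling

The results stated in the introduction follow from one reduction.

**Theorem 12.** *Given an instance $(F,k)$ of Dominating Set with $n$ vertices, we can compute in time $2^{O(k^2)}n^{O(1)}$ an integer $K=O(k^2)$ and a DAG $G$ with one sink and in-degree at most two, such that the following holds.*

- *If $F$ has no dominating set of size $k$, then $G$ has a black pebbling of cost at most $K$.*
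- *If $F$ has a dominating set of size $k$, then $G$ has no trace of cost at most $K$.*

### 5.1 The construction

We add a dummy value $0$ with $N[0]=\emptyset$, and set
$$A=2k+4,\qquad w=2A+1,\qquad B_0=0,\qquad B_{\ell+1}=B_\ell+w+\ell+1\quad(\ell\in[0,k]),\qquad K=B_k+3w.$$

We build a toll graph $H$ with *levels* $-1,0,\dots,k$. Each level $\ell\ge0$ has its own clock, with base $B_\ell$. For this clock, the outer vertices are those of the levels below $\ell$.

Each level $\ell\ge1$ has a *member* $x^\ell_a$ for every $a\in[0,n]$. Level $0$ has only the member $x^0_0$. A set $S$ of chosen values is represented at level $\ell$ by the members $x^\ell_a$ with $a\in S$. For all other objects we omit the level from the notation. An entry $Y_i$ in a list stands for all vertices of $Y_i$, in any fixed order.

**Loop levels.** Let $\ell\in[0,k-1]$. The clock has $T=2n+2$. The allowances are $c_0=0$, $c_i=A$ for odd $i$, and $c_i=\ell+2$ for even $i\ge2$. We use the following lists.

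- For $b\in[0,n]$, a *blocker* $y_b$ has list $Y_{2b},Y_{2b+2}$.
- For each member $x^\ell_a$ and each $b\in[1,n]$, a *query* $q_{a,b}$ has list $Y_{2b+1},x^{\ell+1}_a,x^{\ell+1}_b$. If $a=b$, we omit the last entry.
- The member $x^\ell_a$ has list $Y_0,\ y_0,\ q_{a,1},\ y_1,\ q_{a,2},\ y_2,\ \dots,\ q_{a,n},\ y_n,\ Y_T$.

For each $b$, the queries ask for the next level to be run with the set $S\cup\{b\}$. While the queries are due, the blocker $y_b$ prevents a restart of the next clock. This forces all of them to be answered in the same run.

**The last level.** The clock of level $k$ has $T=n+3$. The allowances are $c_0=0$, $c_1=c_T=k+2$, and $c_i=A$ otherwise. We add a toll $g$ with capacity $B_{k+1}$, and use the following lists.

- For $j\in[0,n+1]$, a blocker $y_j$ has list $Y_j,Y_{j+2}$.
- A single query $q$ has list $Y_{T-1},g$.
- The list of $x^k_a$ consists of $Y_0,y_0$, then the blockers $y_j$ with $j\in N[a]$ in increasing order of $j$, and then $q,y_{n+1},Y_T$.

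The toll $g$ has to be paid at a moment when no blocker is present. There will be such a moment exactly when some $j$ is not dominated.

**The sink.** Level $-1$ consists of three tolls $s_1,s_2,s_3$ of capacity $1$, and a vertex $z$ with list $x^0_0,s_1,s_2,s_3$.

The graph $H$ is acyclic, its sources are the tolls, and $z$ is its only sink. All capacities are at most $B_k+w+A\le K-3$. We let $G=G(H,K)$.

We have $K=O(k^2)$. Each level has $O(n)$ zones and $O(n^2)$ queries, and each toll gadget has at most $3^K$ vertices. Hence $G$ has $2^{O(k^2)}n^2$ vertices and can be computed in the stated time.

### 5.2 Correctness

By Lemma 7, Theorem 12 follows from the next two claims.

**Claim 13.** *If $F$ has no dominating set of size $k$, then $H$ has a program of width at most $K-1$.*

*Proof.* We describe a procedure $\mathrm{Run}(\ell,S)$ for sets $S\subseteq[0,n]$ with $0\in S$ and $|S|\le\ell+1$. It is called when at most $B_\ell$ vertices are held, all of them from levels below $\ell$. When it ends, these vertices are still held. The only other held vertices are then the $x^\ell_a$ with $a\in S$, and they are complete. Below, "the members" refers to these vertices.

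The procedure goes through the clock of level $\ell$ one layer at a time. It pays the toll of the layer, completes the $w$ clock vertices, and drops the toll and the previous layer. Paying a toll of stage $i$ is allowed if at most $c_i$ *extra* vertices are held, by which we mean vertices of level at least $\ell$ outside this clock. When it reaches $Y_i$, the procedure pauses for *phase* $i$. After phase $T$, it drops $Y_T$. No extra vertex is held in stage $0$.

*Loop levels.* For $\ell<k$, the phases are as follows.

- In phase $0$, the members and $y_0$ read $Y_0$. Nothing happens in phase $1$.
- In phase $2b$ with $b\in[1,n]$, the blocker $y_{b-1}$ reads $Y_{2b}$, is read by the members, and is dropped. Now at most $B_\ell+w+\ell+1=B_{\ell+1}$ vertices are held, and we call $\mathrm{Run}(\ell+1,S\cup\{b\})$. After the call, $y_b$ reads $Y_{2b}$.
- In phase $2b+1$ with $b\in[1,n]$, we take each $a\in S$ in turn, complete $q_{a,b}$, let $x^\ell_a$ read it, and drop it. Then we drop all vertices of level $\ell+1$.
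- In phase $T$, the blocker $y_n$ reads $Y_T$, is read by the members, and is dropped. Then the members read $Y_T$.

In an even stage $i\ge2$, the extra vertices are the members and one blocker, so there are at most $\ell+2$. At any time outside the recursive calls, there are at most $(\ell+1)+1+(\ell+2)+1\le A$ extra vertices. So all payments are allowed.

*The last level.* For $\ell=k$, the set $S\setminus\{0\}$ has at most $k$ elements, so it leaves some $j^*\in[1,n]$ undominated. Let
$$U=\{0,n+1\}\cup\bigcup_{a\in S}N[a],$$
and note that $j^*\notin U$. In phase $i$, we do the following in order.

1. If $i=0$, the members read $Y_0$.
2. If $i-2\in U$, the blocker $y_{i-2}$ reads $Y_i$, is read by those members that have it in their list, and is dropped.
3. If $i=j^*+1$, we pay $g$.
4. If $i=T-1$, we complete $q$, let the members read it, and drop $q$ and $g$.
5. If $i\in U$, the blocker $y_i$ reads $Y_i$.
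6. If $i=T$, the members read $Y_T$.

Every vertex reads its list in the prescribed order. In step 3, the only blocker that could be held is $y_{i-1}=y_{j^*}$, which we do not use. So at most $B_k+w+k+1=B_{k+1}$ vertices are held, and we may pay $g$.

In stage $1$ the extra vertices are the members and $y_0$. In stage $T$ they are the members and $y_{n+1}$. In both cases there are at most $k+2$. At any time there are at most $k+5\le A$. Again, all payments are allowed.

*The program.* We call $\mathrm{Run}(0,\{0\})$, let $z$ read $x^0_0$, and drop $x^0_0$. Then we pay, read and drop $s_1$, $s_2$ and $s_3$ in turn. At most $B_k+2w+1+A\le K-1$ vertices are ever held. ∎

It remains to treat the case in which a dominating set exists.

**Claim 14.** *If $F$ has a dominating set of size $k$, then $H$ has no schedule of width at most $K$.*

*Proof.* Let $\{b_1,\dots,b_k\}$ be a dominating set with $k$ distinct vertices, and let $S_\ell=\{0,b_1,\dots,b_\ell\}$. Suppose that there is a schedule of width at most $K$. Call a session of the clock of level $\ell$ *loaded* if it contains a visit of $x^\ell_a$ for every $a\in S_\ell$. We show that, possibly after reversing time, every level $\ell\in[0,k]$ has a loaded session. We then derive a contradiction at level $k$.

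*Level 0.* Take a visit of $z$, and visits of $x^0_0,s_1,s_2,s_3$ that intersect it. Let $J$ be the union of these five visits, which is an interval. In each of the three toll visits, choose a time at which the toll is paid. Let $\omega$ be the median of these times, and let $s_m$ be the corresponding toll.

The visits of $z$ and of the two other tolls form an interval that contains $\omega$. So one of these three vertices is active at $\omega$. As $\operatorname{cap}(s_m)=1$, no vertex of level at least $0$ is active at $\omega$. By reversing time if necessary, we may assume that the chosen visit of $x^0_0$ lies before $\omega$.

By Observation 8, a vertex of the set $Y_0$ of level $0$ has a visit in $(0,\omega)$. By Lemma 9, level $0$ has a restart in $(0,\omega)$. Let $\sigma$ be the last one. At a restart of level $0$, only a toll and a full layer of its clock are active, so $\sigma\notin J$. Hence $\sigma$ comes before $J$, and $(\sigma,\omega)$ is a loaded session.

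*Inside a loaded session.* Let $(\sigma,\omega)$ be a loaded session of level $\ell$. At $\sigma$ and $\omega$, no inner vertex outside $Z_0$ is active. By Observation 8, each predecessor of $x^\ell_a$, for $a\in S_\ell$, has a visit in the session. In particular, Lemma 11 applies and gives times $t_0,\dots,t_{T+1}$.

Each member reads $Y_0$ and $Y_T$. So at every time in $[t_1,t_T]$, we can point to the following active vertices: $B_\ell$ outer vertices, the $w$ clock vertices of a full layer of level $\ell$, and the $\ell+1$ members $x^\ell_a$ with $a\in S_\ell$. We call these $B_{\ell+1}$ vertices the *standing* vertices at that time. All of them belong to levels at most $\ell$.

*From level $\ell$ to level $\ell+1$.* Let $\ell<k$ and $b=b_{\ell+1}$. By Lemma 11(c), the blocker $y_{b-1}$ is active at $t_{2b}$, and $y_b$ is active throughout $[t_{2b+1},t_{2b+2}]$.

The tolls of stages $2b$ and $2b+2$ have capacity $B_\ell+w+\ell+2=B_{\ell+1}+1$. Hence at each of $t_{2b}$ and $t_{2b+2}$, the only active vertices are the paid toll, the standing vertices and one blocker. In particular, all queries of level $\ell$ and all vertices of higher levels are inactive at these two times.

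For each $a\in S_\ell$, take a visit $I_a$ of $q_{a,b}$ in the session. By Lemma 11(c), it intersects $(t_{2b+1},t_{2b+2})$. So it is contained in $(t_{2b},t_{2b+2})$.

By Observation 8, $x^{\ell+1}_0$ has a visit in $(t_{2b},t_{2b+2})$, and then so has a vertex of the set $Y_0$ of level $\ell+1$. By Lemma 9, level $\ell+1$ has a restart in this interval. Let $\sigma'$ be the last one, and let $\omega'=t_{2b+2}$. The standing vertices show that $(\sigma',\omega')$ is a session of level $\ell+1$.

The toll that is paid at $\sigma'$ has capacity $B_{\ell+1}+w$. This capacity is used up by the standing vertices and a full layer of level $\ell+1$. So $y_b$ and all queries $q_{a,b}$ are inactive at $\sigma'$. Since $y_b$ is inactive, we have $\sigma'<t_{2b+1}$. Each $I_a$ contains a time after $t_{2b+1}$ and avoids $\sigma'$, so $I_a\subseteq(\sigma',\omega')$.

The members of level $\ell+1$ are inactive at $\sigma'$ and $\omega'$. By Observation 8, both $x^{\ell+1}_a$ and $x^{\ell+1}_b$ have a visit in $(\sigma',\omega')$. This holds for every $a\in S_\ell$, so the session $(\sigma',\omega')$ is loaded.

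*Level $k$.* Take a loaded session of level $k$. As $\{b_1,\dots,b_k\}$ is a dominating set, every blocker $y_j$ with $j\in[0,n+1]$ is a predecessor of some $x^k_a$ with $a\in S_k$. So $y_j$ has a visit in the session, and by Lemma 11(c) this visit contains $[t_{j+1},t_{j+2}]$. These intervals cover $[t_1,t_T]$. Hence at every time in $[t_1,t_T]$, a blocker is active in addition to the $B_{k+1}$ standing vertices.

The tolls of stages $1$ and $T$ have capacity $B_{k+1}+1$, so $q$ and $g$ are inactive at $t_1$ and $t_T$. The query $q$ has a visit in the session. This visit intersects $(t_{T-1},t_T)$, and thus lies in $(t_1,t_T)$. By Observation 8, $g$ also has a visit in $(t_1,t_T)$.

Throughout that visit, at least $B_{k+1}+1>\operatorname{cap}(g)$ other vertices are active. So $g$ is not paid at any time in its visit, a contradiction. ∎

This completes the proof of Theorem 12.

### 5.3 Proof of Theorems 1 and 2

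A black pebbling is a black-white pebbling, and a black-white pebbling gives a trace of the same cost. So in both games, the DAG $G$ of Theorem 12 can be pebbled with $K$ pebbles if and only if $F$ has no dominating set of size $k$. This is an fpt-reduction from the complement of Dominating Set.

Moreover, $K=O(k^2)$ and $G$ has $2^{O(k^2)}n^2$ vertices. An algorithm with running time $f(K)N^{o(\sqrt K)}$ would therefore solve Dominating Set in time $f'(k)n^{o(k)}$ for a computable function $f'$. Both theorems now follow from Theorem 4. ∎

## 6 co-W[2]-hardness of Variable Space

A *resolution refutation* of a CNF formula is a sequence $\mathcal C_0,\dots,\mathcal C_e$ of sets of clauses, where $\mathcal C_0$ is empty and $\mathcal C_e$ contains the empty clause. Each step adds a clause of the formula, adds a resolvent of two clauses in the current set, or erases a clause. The variable space is the largest number of distinct variables that occur in one set $\mathcal C_\tau$.

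Let $G$ be a DAG with one sink $z$ and in-degree at most two. Its *pebbling formula* has a variable for each vertex. Its clauses are $\neg z$ and, for each vertex $v$, the clause $v\vee\bigvee_u\neg u$, where $u$ ranges over the predecessors of $v$. This is a Horn 3-CNF formula. The following lemma is essentially due to Ben-Sasson [2]. We include a proof, since we need the exact bounds.

**Lemma 15.** *If $G$ has a black pebbling of cost at most $K$, then its pebbling formula has a refutation of variable space at most $K$. If the formula has such a refutation, then $G$ has a trace of cost at most $K$.*

*Proof.* Given a black pebbling, we keep the unit clause $v$ for each pebbled vertex $v$. When a pebble is placed on $v$, we add the clause of $v$, resolve it with the unit clauses of the predecessors, and erase the clauses that are not units. Only variables of pebbled vertices are involved. Once $z$ is pebbled, we resolve with $\neg z$.

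Conversely, take a refutation. Let $P_\tau$ be the set of variables of $\mathcal C_\tau$, and let $P_{e+1}=\emptyset$. Define stays as in Definition 5. Going through the vertices in topological order, call a stay of $v$ *good* if it contains a time that lies in a good stay of each predecessor of $v$.

Suppose that $z$ has no good stay. At time $\tau$, set a variable of $P_\tau$ to true if and only if its current stay is good. This assignment satisfies every clause of the formula that is in $\mathcal C_\tau$. A variable keeps its value during a stay, and resolution is sound. By induction on $\tau$, the assignment at time $\tau$ satisfies all of $\mathcal C_\tau$. This is impossible for $\tau=e$.

Hence $z$ has a good stay. Deleting all stays that are not good leaves a trace of cost at most $K$. ∎

By Lemma 15, the pebbling formula of the DAG in Theorem 12 has a refutation of variable space at most $K$ if and only if $F$ has no dominating set of size $k$. Theorem 3 now follows as in Section 5.3.

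## 7 Conclusion

We have seen that in-degree two suffices to make the black and the black-white pebble game intractable when parameterized by the number of pebbles. Both games are solvable in polynomial time for each fixed $K$, but the degree of the polynomial must grow with $K$ under ETH.

We have not determined how fast it grows. In our reduction, level $\ell$ holds a clock layer and $\ell+1$ members while the next level runs. This is why $K$ is quadratic in $k$, and it leaves a gap between the exponents $\sqrt K$ and $K$.

**Problem 16.** *Can Black Pebbling be solved in time $f(K)N^{o(K)}$?*

It would also be interesting to find a parameterized class for which the two games are complete. Both can be solved nondeterministically in space $O(K\log N)$, so they belong to XNL. Our loops act as universal quantifiers, and we do not know whether either game is also W[1]-hard under many-one fpt-reductions.

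## References

[1] J. Alwen, S. F. de Rezende, J. Nordström and M. Vinyals. Cumulative space in black-white pebbling and resolution. ITCS 2017.

[2] E. Ben-Sasson. Size-space tradeoffs for resolution. *SIAM Journal on Computing* 38(6), 2009.

[3] H. L. Bodlaender, C. Groenland and C. M. F. Swennenhuis. Parameterized complexities of dominating and independent set reconfiguration. IPEC 2021. arXiv:2106.15907.

[4] S. M. Chan, M. Lauria, J. Nordström and M. Vinyals. Hardness of approximation in PSPACE and separation results for pebble games. FOCS 2015. arXiv:2305.19104.

[5] J. Chen, X. Huang, I. A. Kanj and G. Xia. Strong computational lower bounds via parameterized complexity. *Journal of Computer and System Sciences* 72(8), 2006.

[6] S. A. Cook and R. Sethi. Storage requirements for deterministic polynomial time recognizable languages. *Journal of Computer and System Sciences* 13(1), 1976.

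[7] E. D. Demaine and Q. C. Liu. Inapproximability of the standard pebble game and hard to pebble graphs. WADS 2017. arXiv:1707.06343.

[8] E. D. Demaine and Q. C. Liu. Red-blue pebble game: complexity of computing the trade-off between cache size and memory transfers. SPAA 2018.

[9] R. G. Downey and M. R. Fellows. *Parameterized Complexity*. Springer, 1999.

[10] P. van Emde Boas and J. van Leeuwen. Move rules and trade-offs in the pebble game. 4th GI Conference on Theoretical Computer Science, LNCS 67, 1979.

[11] I. Fomin, I. Koryabkin and B. Sheludko. Peak-memory schedules you can trust: exact realization, certified optimality, and the limits of recomputation for inference. arXiv:2610.23328, 2026.

[12] J. R. Gilbert, T. Lengauer and R. E. Tarjan. The pebbling problem is complete in polynomial space. *SIAM Journal on Computing* 9(3), 1980.

[13] P. Hertel and T. Pitassi. The PSPACE-completeness of black-white pebbling. *SIAM Journal on Computing* 39(6), 2010.

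[14] J. Nordström. Pebble games, proof complexity, and time-space trade-offs. *Logical Methods in Computer Science* 9(3:15), 2013.

[15] T. D. Parsons. Pursuit-evasion in a graph. In *Theory and Applications of Graphs*, Lecture Notes in Mathematics 642, Springer, 1978.

[16] R. Sethi. Complete register allocation problems. *SIAM Journal on Computing* 4(3), 1975.
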